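# Exact bounds on the ordered moments of the Kondo necklace

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the ground state of Doniach's pseudospin model on hypercubic lattices without approximation. Correlated mean field theory gave equal moments on the two kinds of spin, with a tail of order $W/J$ at large Kondo coupling. We prove that the true behaviour differs at both ends. Both moments vanish above an explicit value of $J/W$. For small $J$ and dimension $d\ge2$, the localized spins are almost saturated, and the pseudospins have the energy and moment induced by a field $J/2$, with controlled errors. As a consequence, a weak Kondo coupling *increases* the pseudospin moment. The increase is at least of order $J\ln(1/J)$ in three dimensions, and of order $J^{1/2}$ in two (up to a logarithm for pure $x$–$y$ exchange). The order parameter is therefore not monotonic, and the ground state energy has no second-order expansion at $J=0$.

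## 1. The model

Heavy fermion magnets are usually pictured as a contest in which Kondo screening weakens magnetic order and eventually removes it. Doniach's necklace [1] is the simplest model of this contest, and in his mean field solution the moment falls steadily to zero as the Kondo coupling grows. Kee and Fazekas [2] added composite intersite correlations. They found that the transition disappears and leaves a small moment at every coupling. Their algebra was one-dimensional, but the result was intended for three dimensions, and they left open whether it holds there. They also noted that variational arguments had not established non-analytic terms in the energy of a Kondo lattice.

Later work favours a transition. Bond-operator theory [3] places it at $J/W\approx1.43$ for $d=2$ and $J/W\approx2.65$ for $d=3$, with a moment that decreases from $J=0$ onwards. Quantum Monte Carlo gives $J/W\approx1.4$ for the isotropic square-lattice model [4]. General stability theory [5] excludes order at sufficiently large $J$.

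Weak coupling is harder, because the unperturbed ground state is macroscopically degenerate. Saturated localized spins acting as a field appear in the mean field discussion of the Kondo lattice [6]. Spin-wave theory predicts an initial rise of the moment for the related bilayer [7]. We know of no published proof of either effect for the necklace. Our main aim is to prove both (Results B and C below). We first dispose of the strong coupling tail (Result A).

On a periodic lattice of even side $L$, with $N=L^d$ sites, take spins $1/2$ and

$$
H=J\sum_i\vec S_i\cdot\vec\tau_i+W\sum_{\langle ij\rangle}\left(\tau_i^x\tau_j^x+\tau_i^y\tau_j^y+\rho\,\tau_i^z\tau_j^z\right),
\tag{1}
$$

with $J,W>0$ and $0\le\rho\le1$. The calculations of [1, 2] concern $\rho=0$. We set $W=1$.

Rotate both spins on one sublattice by $\pi$ about the $z$ axis, and then do the same to all the $S$–spins. Call the rotated pseudospin $(X,Y,Z)$ and the rotated localized spin $\vec s$. With a symmetry-breaking field $b>0$ added, the Hamiltonian is

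$$
H=H^0_b-J\sum_i\left(s_i^xX_i+s_i^yY_i-s_i^zZ_i\right),
\tag{2}
$$

$$
H^0_h=-\sum_{\langle ij\rangle}\left(X_iX_j+Y_iY_j-\rho Z_iZ_j\right)-h\sum_iX_i .
$$

The **ordered moments** $(m_S,m_\tau)$ are any limit point of the ground state values $(\langle s_i^x\rangle,\langle X_i\rangle)$ as first $L\to\infty$ and then $b\downarrow0$. The energy per site in this limit is $e(J)$.

We call $H_h^0$, acting on the pseudospins alone, the **pure model**. Its ground state energy is $E_0(h)$, and $e_0(h)=\lim E_0(h)/N$. The right derivative $M(h)=-e_0'(h)$ is non-decreasing. We put $m_0=M(0)$.

Results B and C require $m_0>0$. This follows from in-plane long-range order of the pure model [8], which has been proved in these cases:

- $\rho=0$ and $d\ge2$ [9];
- $0\le\rho\le1$ and $d\ge3$ [9, 10];
- $d=2$ with $\rho\le0.22$ [11], or with $\rho=1$ (computer-assisted) [12].

Positive constants $c,C$ depend only on $d$ and $\rho$, and may change from line to line.

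## 2. Method of exact inequalities

In this section $H$ is either (2) or the pure model, in a positive field. Its ground state is $\psi$, with energy $E$. With $\delta O=O-\langle O\rangle$, define

$$
\mathcal D(O)=\langle O^\dagger(H-E)O\rangle,\qquad
\mathcal R(O)=\langle\delta O^\dagger(H-E)^{-1}\delta O\rangle .
$$

The Schwarz inequality gives

$$
|\langle\delta O^\dagger\,\delta O'\rangle|^2\le\mathcal D(O)\,\mathcal R(O').
\tag{3}
$$

We write $\{O,O'\}=-i[O,O']$, so that $\{X,Y\}=Z$, and $\dot O=\{O,H\}$. Then $\langle\dot O\rangle=0$, and $2\mathcal D(O)=\langle\{O,\dot O\}\rangle$ for Hermitian $O$.

For translates $O_i$ of a local Hermitian operator and real $f$, put $O(f)=\sum_if_iO_i$. Locality of the double commutator gives $\mathcal D(O(f))\le C\sum_if_i^2$. Fourier modes are $\hat O_k=N^{-1/2}\sum_je^{-ik\cdot j}O_j$, and $\lambda_k=2\sum_\nu(1-\cos k_\nu)$, which is comparable to $|k|^2$.

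**Signs.** In the basis where all $z$ components are diagonal, $H$ is irreducible and has non-positive off-diagonal elements. Hence $\psi$ is unique and positive in that basis, and it shares the symmetries of $H$. In particular, $y$ and $z$ components have zero mean.

Now diagonalize the $x$ components, choosing the $y$ components to have entries $1/2$. The $z$ components then have entries $\pm i/2$ in the same positions. Since $\rho\le1$, the off-diagonal elements of $H$ are again non-positive. Thus $\psi$ and $e^{-tH}$ are non-negative in this basis too. We obtain inequalities of Kubo's type [13]:

$$
|\langle s_i^zZ_i\rangle|\le\langle s_i^yY_i\rangle,\qquad
\mathcal R(Z_i)\le\mathcal R(Y_i),\qquad
\mathcal R(\hat Y_k)\le\mathcal R(\hat Y_0).
\tag{4}
$$

The last two follow by writing $(H-E)^{-1}$ as the integral of $e^{-t(H-E)}$.

**Gaussian domination.** Represent $x$ and $y$ components by real matrices and $z$ components by imaginary ones. All single-site terms are then real. Each bond contributes $-XX'-YY'-\rho(iZ)(iZ')$, so $H$ is reflection positive. The inequality of Dyson, Lieb and Simon [14, Sections 4 and 6], at zero temperature, states that for $\sigma=X$ or $Y$ and every real $g$ with zero sum,

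$$
H-\sigma(g)\ \ge\ E-\frac12\sum_{k\ne0}\frac{|\hat g_k|^2}{\lambda_k}.
\qquad\text{Hence}\qquad
\mathcal R(\hat\sigma_k)\le\frac1{2\lambda_k}\quad(k\neq0).
\tag{5}
$$

**The uniform mode.** Let $b$ denote the field. Rotational invariance about $z$ gives $\mathcal R(\hat Y_0)=\langle X_i\rangle/2b$.

On every bond the $x$ coupling is ferromagnetic and at least as large as the moduli of the other two. By the Suzuki–Fisher theorem [15], the partition function therefore has only imaginary zeros in $b$. It is even and of exponential type, so it is proportional to $\prod_n(1+b^2/t_n^2)$ with real $t_n$. Thus $\langle X_i\rangle/b$ is non-increasing. Since $2\mathcal R(\hat X_0)=\partial_b\langle X_i\rangle$, we get

$$
\mathcal R(\hat X_0),\ \mathcal R(\hat Y_0)\le\frac1{4b}.
\tag{6}
$$

**The $z$ component.** Consider the pure model with $d=2$ or $3$, small $h$ and large $L$. Define

$$
\ell=\ell(h)=\begin{cases}\ln(1/h)&\text{if }d=2\text{ and }\rho=0,\\ 1&\text{otherwise.}\end{cases}
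$$

Let $\vartheta$ be a reflection in planes cutting bonds, and let $f$ be supported on one side. The matrix $F=iZ(f)$ is real. Expanding in the bonds that cross the planes, each Trotter approximant to $\mathrm{Tr}\exp(-\beta H+tF+t'\vartheta F)$ takes the form $\sum_\gamma w_\gamma(t)w_\gamma(t')$ with real $w_\gamma$. Its mixed derivative at $t=t'=0$ is non-negative.

As $\beta\to\infty$, this says that the cross term between $Z(f)$ and $Z(\vartheta f)$ in $\mathcal R$ is non-positive. Therefore

$$
\mathcal R(Z(f+\vartheta f))\le2\mathcal R(Z(f)).
$$

We iterate this doubling from a single site. By (4)–(6),

$$
\mathcal R(Z_i)\le \frac1N\sum_k\min\left(\frac1{2\lambda_k},\frac1{4h}\right),
$$

which is at most $C$ for $d=3$ and $C\ln(1/h)$ for $d=2$.

For $\rho>0$ we can start from a bond instead. Rotate one sublattice by $\pi$ about $x$, and take $X,Z$ real. Gaussian domination then applies to the staggered $Z$, with $\rho\lambda_k$ in place of $\lambda_k$. It gives $\mathcal R(Z_i+Z_j)\le1/2\rho$ for neighbours $i,j$.

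In all cases, a cube $Q$ whose side $R\ge2$ is a power of two satisfies

$$
\mathcal R(Z(1_Q))\le C\ell R^d .
\tag{7}
$$

## 3. Ordered moments of the necklace model

### 3.1 Strong coupling

The time derivative of the composite operator $s_i^zY_i$ has zero mean. Using the spin-$1/2$ algebra, this reads

$$
\frac J4\langle s_i^x+X_i\rangle
=-\Big\langle s_i^zZ_i\Big(b+\sum_{j\sim i}X_j\Big)\Big\rangle-\rho\sum_{j\sim i}\langle s_i^zZ_jX_i\rangle ,
$$

where $j\sim i$ runs over the neighbours of $i$.

In the $z$ basis, $\psi$ and the matrices $X_j$ are non-negative. The products $s_i^zZ_i$ and $s_i^zZ_j$ are diagonal, with entries $\pm1/4$. Each three-spin average is therefore at most $\langle X_i\rangle/4$ in modulus, and

$$
J\langle s_i^x+X_i\rangle\le b+2d(1+\rho)\langle X_i\rangle .
$$

Both $\langle s_i^x\rangle$ and $\langle X_i\rangle$ are non-negative. We conclude:

**Result A.** *If $d\ge1$ and $J>2d(1+\rho)$, then $\langle X_i\rangle\le b/[J-2d(1+\rho)]$ and $\langle s_i^x\rangle\le b/J$, uniformly in $L$. In particular, $m_S=m_\tau=0$.*

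### 3.2 Weak coupling

Let $d\ge2$ and $m_0>0$. Fix $b>0$ and put $h=b+J/2$. Here $o(1)$ denotes a term that vanishes as $L\to\infty$. In the ground state of (2), set

$$
m=\langle X_i\rangle,\qquad n=\tfrac12-\langle s_i^x\rangle,\qquad
u_x=\langle s_i^xX_i\rangle,\quad u_y=\langle s_i^yY_i\rangle,\quad u_z=-\langle s_i^zZ_i\rangle .
$$

We also use

$$
u=u_x+u_y+u_z,\qquad w=u-\frac m2,\qquad v=\langle\delta s_i^x\,\delta X_i\rangle,\qquad
\Delta=\frac{\langle H_h^0\rangle-E_0(h)}N .
$$

A trial state with all $s_i^x=1/2$ shows that $E\le E_0(h)$. On the other hand,

$$
E/N=E_0(h)/N+\Delta-Jw .
\qquad\text{Hence}\qquad 0\le\Delta\le Jw .
\tag{8}
$$

From the definitions and (4),

$$
w+nm=v+u_y+u_z\le v+2u_y .
\tag{9}
$$

The plan is to bound the right side of (9) in terms of $\Delta$ and $n$, and then close the estimate with (8).

Both $v$ and $u_y$ have the form $N^{-1}\sum_k\langle\delta\hat s^a_{-k}\,\delta\hat\sigma_k\rangle$, where $(a,\sigma)=(x,X)$ or $(y,Y)$. We split this sum at $|k|=\kappa$.

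**Long wavelengths.** Only the Kondo term fails to commute with the localized spins. The double commutator gives

$$
\mathcal D(\hat s^x_k)=\frac J2(u_y+u_z),\qquad \mathcal D(\hat s^y_k)=\frac J2(u_x+u_z),
$$

and both are at most $J/4$. By (3) and (5), a term with $k\ne0$ is at most $(J/8\lambda_k)^{1/2}$ in modulus. By (6), the term $k=0$ contributes $o(1)$. The part $|k|\le\kappa$ is thus bounded by

$$
CJ^{1/2}\kappa^{d-1}+o(1).
\tag{10}
$$

This is a two-species version of the sum rule argument of [9].

Applying (10) to the whole Brillouin zone gives $w\le CJ^{1/2}+o(1)$. Moreover,

$$
E_0(b)-NJu\le E\le E_0(b+J/2),
$$

so $u\ge m_0/2-o(1)$. Since $m=2(u-w)$, we have $m\ge m_0/2$ for small $J$ and large $L$.

**Short wavelengths.** Put

$$
g_j=N^{-1/2}\sum_{|k|>\kappa}e^{ik\cdot j}\hat s_k^a .
$$

These Hermitian operators commute with one another and with all pseudospins. In each of their joint eigenspaces we may apply (5) to the *pure* model $H_h^0$, with the field $\mu g$ for any real $\mu$.

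Let $T$ be the part $|k|>\kappa$ of our sum. Averaging the resulting operator inequality in $\psi$ gives

$$
\Delta\ge\mu T-\frac{\mu^2}2I,\qquad
I=\frac1N\sum_{|k|>\kappa}\frac{\|\hat s^a_k\psi\|^2}{\lambda_k}.
$$

Optimizing over $\mu$ yields

$$
|T|\le(2\Delta I)^{1/2}.
\tag{11}
$$

It remains to estimate $I$. For $a=x$, the operator $\frac12-s_i^x$ is a projection with mean $n$. Parseval's identity gives $N^{-1}\sum_{k\ne0}\|\hat s_k^x\psi\|^2\le n$.

For $a=y$, write $s_i^y=(a_i+a_i^\dagger)/2$ with $a_i^\dagger a_i=\frac12-s_i^x$. Since $[\hat a_k,\hat a_k^\dagger]\le1$,

$$
\|\hat s_k^y\psi\|^2\le\tfrac12\left(1+\|\hat a_k\psi\|^2+\|\hat a_{-k}\psi\|^2\right),
\qquad \frac1N\sum_k\|\hat a_k\psi\|^2=n .
$$

In either case,

$$
I\le\Lambda_\kappa+\frac{Cn}{\kappa^2},\qquad \Lambda_\kappa=\frac1N\sum_{|k|>\kappa}\frac1{\lambda_k}.
$$

**Closing the estimate.** Let $q=w+n$. Combining (8)–(11) with $m\ge m_0/2$ gives

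$$
q\le C_1\left[J^{1/2}\kappa^{d-1}+(Jq\Lambda_\kappa)^{1/2}+\frac{J^{1/2}}\kappa\,q\right]+o(1).
$$

Choose $\kappa=2C_1J^{1/2}$, so that the third term can be absorbed on the left. Then $q\le C(J^{d/2}+J\Lambda_\kappa)+o(1)$. Evaluating $\Lambda_\kappa$, we find

$$
w+n\le C\eta(J)+o(1),\qquad
\eta(J)=\begin{cases}J\ln(1/J)&d=2,\\ J&d\ge3.\end{cases}
\tag{12}
$$

This controls the localized moment and, through (8), the energy.

For the pseudospin moment, use $\langle H^0_{h'}\rangle\ge E_0(h')$, which says

$$
(h-h')\,m\ge\frac{E_0(h')-E_0(h)}N-\Delta .
$$

Take $h'=(1\pm t)J/2$, let $L\to\infty$ and $b\downarrow0$, and use $\Delta\le Jw$ together with the monotonicity of $M$. We arrive at:

**Result B.** *Let $d\ge2$ and $m_0>0$. There is $J_0>0$ such that, for $0<J\le J_0$ and $0<t\le1$,*

$$
0\le e_0(J/2)-e(J)\le CJ\eta(J),\qquad 0\le\tfrac12-m_S\le C\eta(J),
\tag{13}
$$

$$
M\!\left(\tfrac{(1-t)J}2\right)-\frac{C\eta(J)}t\ \le\ m_\tau\ \le\ M\!\left(\tfrac{(1+t)J}2\right)+\frac{C\eta(J)}t .
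\tag{14}
$$

### 3.3 The pseudospins in a weak field

To decide whether $m_\tau$ rises or falls, we must compare $M(h)-m_0$ with the error $\eta$. Spin-wave theory predicts that $M$ is singular at $h=0$ [16], and such divergences have been proved for classical rotators [17]. We need a quantitative bound for quantum spins, which we now derive.

Throughout, $H=H_h^0$, $d=2$ or $3$, and $m_0>0$. The field $h$ is small, and $L$ is large depending on $h$. Then $m=\langle X_i\rangle\ge m_0/2$.

With $A=\sum_iX_i$ we have $\partial_hm=2\mathcal R(A)/N$. For any Hermitian $G$, (3) gives Bogoliubov's inequality

$$
\partial_hm\ge\frac{\langle\{G,A\}\rangle^2}{2N\,\mathcal D(G)} .
\tag{15}
$$

We shall choose $G$ bilinear in the pseudospins.

#### 3.3.1 Simple spin fluctuations

By (3) and (5),

$$
\|\hat Y_k\psi\|^2\le C/|k|\qquad(k\ne0).
\tag{16}
$$

By (6), the mode $k=0$ is negligible as $L\to\infty$ in the sums below.

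Let $R_*$ be the largest power of two not exceeding $h^{-1/2}$. For a power of two $R$ with $2\le R\le R_*$, take a cube $Q$ of side $R$ at the origin and put $\varphi_R=R^{-d}\,1_Q*1_Q$. Then $0\le\varphi_R\le1$, $|\nabla\varphi_R|\le C/R$, and $\sum\varphi_R=R^d$.

Since $\varphi_R$ is an average of translates of $1_Q$, (7) gives $\mathcal R(Z(\varphi_R))\le C\ell R^d$. The exchange conserves the total $Z$, so

$$
\mathcal D(Z(\varphi_R))\le C\sum|\nabla\varphi_R|^2+Ch\sum\varphi_R^2\le CR^{d-2}.
$$

Now apply (3), and then the uncertainty relation

$$
4\langle Y(\varphi_R)^2\rangle\langle Z(\varphi_R)^2\rangle\ge m^2\Big(\sum\varphi_R^2\Big)^2,
$$

as in [18]. This gives

$$
\langle Z(\varphi_R)^2\rangle\le C\ell^{1/2}R^{d-1},\qquad
\langle Y(\varphi_R)^2\rangle\ge c\,\ell^{-1/2}R^{d+1}.
\tag{17}
$$

For $|k|\le1/R$ we have $|\sum_j\varphi_R(j)e^{-ik\cdot j}|\ge cR^d$. The first bound in (17) therefore implies

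$$
\frac1N\sum_{|k|\le1/R}\|\hat Z_k\psi\|^2\le C\ell^{1/2}R^{-d-1}.
\tag{18}
$$

#### 3.3.2 Composite spin operators

Let $\sigma=X$ or $Y$, and put $\sigma'=\{Z,\sigma\}$. Let $K(i,j)$ be real and vanish when the lattice distance between $i$ and $j$ is at most two. Define

$$
B=\sum_{ij}K(i,j)\,\sigma_iZ_j,\qquad U_i=\sum_jK(i,j)Z_j,\qquad V_j=\sum_iK(i,j)\sigma_i .
$$

We need the energy cost $\mathcal D(B)$.

If $O$ is supported on a set of diameter at most two, then

$$
\{B,O\}=\sum_{j\in\operatorname{supp}O}\left(U_j\{\sigma_j,O\}+V_j\{Z_j,O\}\right).
\tag{19}
$$

The $U_j,V_j$ appearing here commute with every operator on that set.

We have $\dot B=\sum_i(U_i\dot\sigma_i+V_i\dot Z_i)$. The Leibniz rule, followed by (19) for $O=Z_i$ and $O=\sigma_i$, gives

$$
\{B,\dot B\}=\sum_i\left(U_i\{B,\dot\sigma_i\}+V_i\{B,\dot Z_i\}\right)
+\sum_i\left(V_i\sigma_i'\dot U_i-U_i\sigma_i'\dot V_i\right).
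\tag{20}
$$

Call a term *regular* if it has one of the following forms, with $O$ a bounded local operator and all indices near the same site:

- $POP'$, where each of $P,P'$ is a $U$ or a nearest-neighbour difference of $V$'s;
- $hPOP'$, where each of $P,P'$ is a $U$ or a $V$.

Such terms are estimated by $|\langle POP'\rangle|\le\|O\|\,\|P\psi\|\,\|P'\psi\|$.

Consider first the terms with $\dot Z_i$. We have $\dot Z_i=\sum_{j\sim i}\mathcal J_{ij}-hY_i$, where the bond current $\mathcal J_{ij}=-\mathcal J_{ji}$ commutes with $Z_i+Z_j$. Thus

$$
\sum_iV_i\{B,\dot Z_i\}=\sum_{\langle ij\rangle}(V_i-V_j)\{B,\mathcal J_{ij}\}-h\sum_iV_i\{B,Y_i\}.
$$

By (19), $\{B,\mathcal J_{ij}\}$ contains $V$ only through $V_i-V_j$. All these terms are regular.

Next apply (19) to $O=\dot\sigma_i$, writing $V_j=V_i+(V_j-V_i)$. The Jacobi identity gives

$$
\Big\{\sum_jZ_j,\ \dot\sigma_i\Big\}=\dot\sigma_i'-h\{\sigma_i,Y_i\}.
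$$

Hence $U_i\{B,\dot\sigma_i\}$ equals $U_iV_i\dot\sigma_i'$ plus regular terms.

Three terms of (20) remain. The operator $\sigma_i'$ commutes with $U_i,V_i,\dot U_i,\dot V_i$, and $\dot\sigma_i'$ commutes with $U_i,V_i$. The time derivative of $\sigma_i'(U_iV_i+V_iU_i)$ has zero mean, so

$$
\operatorname{Re}\langle U_iV_i\dot\sigma_i'+V_i\sigma_i'\dot U_i+U_i\sigma_i'\dot V_i\rangle=0 .
$$

The remaining terms therefore contribute $-2\operatorname{Re}\langle U_i\sigma_i'\dot V_i\rangle$. We have proved

$$
\mathcal D(B)\le C\sum_i\Big(\|U_i\psi\|^2+\sum_{j\sim i}\|(V_i-V_j)\psi\|^2+h\|V_i\psi\|^2\Big)
+\Big|\sum_i\langle U_i\sigma_i'\dot V_i\rangle\Big| .
\tag{21}
$$

#### 3.3.3 The longitudinal response

**The kernel.** Put $p_R=R^{-d}\varphi_R$ and

$$
t_R(x)=R^d\sum_yp_R(x+y)p_R(y).
$$

This function is even and supported in $|x|_\infty<2R$. It satisfies $0\le t_R\le1$ and $|\nabla t_R|\le C/R$. Its Fourier series is bounded by $CR^d(1+R|k|)^{-4}$.

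Choose the set of scales $\mathcal S=\{2,4,\dots,R_*\}$ for $d=3$, and $\mathcal S=\{R_*\}$ for $d=2$. Define

$$
\Gamma=\sum_{R\in\mathcal S}R^{3-d}=\begin{cases}\log_2R_*&d=3,\\R_*&d=2,\end{cases}
\qquad
\alpha=\sum_{R\in\mathcal S}R^{2-d}t_R-\alpha_1 .
$$

Here $\alpha_1$ is the restriction of the preceding sum to lattice distances at most two. Its size and support are bounded, and $\alpha$ vanishes at those distances.

Summing over scales gives:

- for $d=3$: $\alpha(x)\le C(1+|x|)^{-1}$ and $|\nabla\alpha(x)|\le C(1+|x|)^{-2}$;
- for $d=2$: $\alpha\le1$ and $\sum|\nabla\alpha|^2\le C$;
- in both cases: $|\sum_x\alpha(x)e^{-ik\cdot x}|\le C(|k|+1/R_*)^{-2}$.

We take

$$
G=\sum_{ij}\alpha(i-j)Y_iZ_j,\qquad\theta=\alpha*Y,\qquad\zeta=\alpha*Z .
$$

**The numerator of (15).** Direct commutation and (17) give

$$
\begin{aligned}
\frac{\langle\{G,A\}\rangle}N&=\sum_x\alpha(x)\langle Y_0Y_x-Z_0Z_x\rangle\\
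&\ge\sum_{R\in\mathcal S}R^{2-2d}\langle Y(\varphi_R)^2-Z(\varphi_R)^2\rangle-C
\ \ge\ c\,\ell^{-1/2}\Gamma .
\end{aligned}
\tag{22}
$$

**The denominator.** Put $z=\|\zeta_i\psi\|$. Use the Fourier bound on $\alpha$, (18) on dyadic shells, and (16). For $|k|>1/2$, use also $N^{-1}\sum_k\|\hat Z_k\psi\|^2=1/4$. Since $hR_*^2\le1$, we obtain

$$
z^2\le C\ell^{1/2}\Gamma,\qquad
\|(\theta_i-\theta_j)\psi\|^2\le C\Gamma\ \ (j\sim i),\qquad
h\|\theta_i\psi\|^2\le C\Gamma .
$$

Apply (21) with $\sigma=Y$, $U=\zeta$ and $V=\theta$:

$$
\frac{\mathcal D(G)}N\le C\ell^{1/2}\Gamma+\frac1N\Big|\sum_i\langle\zeta_iX_i\dot\theta_i\rangle\Big| .
\tag{23}
$$

In the last term we decompose $\theta$ according to the definition of $\alpha$. The part $\alpha_1$ contributes at most $Cz$. By translation invariance, the scale $R$ contributes

$$
R^2\,|\langle F_R\,\dot Y(p_R)\rangle|,\qquad F_R=\sum_ip_R(i)\,\zeta_iX_i .
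$$

Now $\langle F_R\dot Y(p_R)\rangle=i\langle F_R(H-E)Y(p_R)\rangle$, and $\mathcal D(Y(p_R))\le CR^{-d}$. The Schwarz inequality therefore bounds this contribution by

$$
CR^{2-d/2}\,\mathcal D(F_R)^{1/2}.
\tag{24}
$$

The operator $F_R$ is again bilinear. We apply (21) a second time, with $\sigma=X$ and

$$
U_i=p_R(i)\zeta_i,\qquad V_j=\sum_ip_R(i)\alpha(i-j)X_i .
$$

The four terms are bounded as follows.

1. The first is at most $CR^{-d}z^2$.

2. Operator norms bound the second by $C\sum(p_R*|\nabla\alpha|)^2\le CR^{2-d}$. For $d=3$ this uses $(p_R*|\nabla\alpha|)(x)\le C(R+|x|)^{-2}$. For $d=2$ it uses Young's inequality.

3. The third is at most $Ch\sum\alpha^2\le ChR_*^{4-d}\le CR^{2-d}$.

4. For the fourth, note that for any real $f$,
$$
\|\dot X(f)\psi\|^2\le\left[\mathcal D(X(f))\,\mathcal D(\dot X(f))\right]^{1/2}\le C\sum_if_i^2 .
$$
The first inequality bounds the second spectral moment by the first and third. For $j$ in the support of $p_R$, it gives
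$$
\|\dot V_j\psi\|^2\le CR^{-2d}\sum_{|x|\le CR}\alpha(x)^2\le CR^{4-3d}.
$$
The fourth term is thus at most $CzR^{2-3d/2}\le C(R^{-d}z^2+R^{2-d})$.

Altogether, $\mathcal D(F_R)\le C(R^{2-d}+R^{-d}z^2)$. Summing (24) over $\mathcal S$ bounds the last term of (23) by $C(\Gamma+z)$. Hence

$$
\mathcal D(G)\le CN\ell^{1/2}\Gamma .
$$

Together with (15) and (22), this proves

$$
\liminf_{L\to\infty}\partial_hm\ge c\,\ell^{-3/2}\Gamma .
$$

The finite-volume magnetizations converge to $M$ at its continuity points. Integrating in $h$ and using Fatou's lemma, we obtain for small $h$

$$
M(h)-m_0\ge c\,\gamma(h),\qquad
\gamma(h)=\begin{cases}
h\ln(1/h)&d=3,\\
h^{1/2}&d=2,\ \rho>0,\\
h^{1/2}[\ln(1/h)]^{-3/2}&d=2,\ \rho=0 .
\end{cases}
\tag{25}
$$

In every case $\eta(J)/\gamma(J)\to0$. Insert (25) into (14) with $t=1/2$, and into $e(J)\le e_0(0)-\int_0^{J/2}M(h)\,dh$. The slope of the energy follows from (13). We reach our main conclusion.

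**Result C.** *Let $d=2$ or $3$, and $m_0>0$. For all sufficiently small $J>0$,*

$$
m_\tau(J)\ge m_0+c\,\gamma(J),\qquad
e(J)\le e(0)-\tfrac12m_0J-c\,J\gamma(J).
\tag{26}
$$

*The right derivative of $e$ at zero is $-m_0/2$. Thus the pseudospin moment rises from $m_0$ with infinite slope, and the energy has no second-order Taylor expansion at $J=0^+$.*

## 4. Discussion and conclusion

For the three-dimensional $x$–$y$ necklace, to which the question of [2] was addressed, no hypothesis remains. At small $J/W$ we have proved

$$
m_S=\tfrac12-O(J/W),\qquad m_\tau\ge m_0+c\,\frac JW\ln\frac WJ ,
$$

while both moments vanish for $J>6W$.

The $W/J$ tail is therefore a property of the trial state. So is the equality of the two moments, since at weak coupling $m_S\to1/2$ whereas $m_\tau\to m_0<1/2$. Tiny non-zero moments can occur only at intermediate coupling.

The initial rise of $m_\tau$ is missed by both Doniach's solution and bond-operator theory [1, 3]. Its mechanism can be read from the proof. The localized spins move at a rate of order $J$, so all but the longest pseudospin waves see them as a static field. This field suppresses zero-point fluctuations, and in two and three dimensions the gain exceeds the loss due to screening.

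The same mechanism produces the non-analytic term in (26). It comes from Goldstone modes and should not be identified with an exponentially small Kondo scale.

Results B and C also hold for ferromagnetic Kondo coupling, with $|J|$ in place of $J$. One omits the rotation of the $S$–spins. This changes only the sign of the $s^zZ$ term and of the definition of $u_z$, and the estimates are unaffected.

Several questions remain open. The bounds (26) are one-sided: (13) and (14) reduce the matching estimates to an upper bound on $M(h)-m_0$, which we have not proved. We expect that the logarithmic loss for $d=2$, $\rho=0$ can be removed. The threshold in Result A is explicit but lies well above the estimates of [3, 4]. Finally, our inequalities do not locate the transition or determine its order, and in one dimension only Result A applies.
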